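# The fibers of the moment map of a Hamiltonian variety

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a connected complex reductive group $G$. Let $X$ be a *Hamiltonian $G$-variety*, that is, an irreducible Poisson variety with a $G$-action and a moment map $m:X\to\mathfrak g^*$. We do not assume that $X$ is smooth, normal, affine or symplectic. Dividing by the coadjoint action gives the *invariant moment map*
$$m/\!/G:X\longrightarrow\mathfrak g^*\longrightarrow\mathfrak t^*/W .$$
The main theorem of Knop's paper [Kn3] states that $m/\!/G$ is equidimensional when $X$ is a symplectic representation. We extend this theorem to Hamiltonian varieties in general and sharpen it to a bound for every fiber of $m$ itself.

For a generic point $x\in X$ put
$$2s:=\dim Gm(x),\qquad d:=\dim Gx-2s,\qquad r:=\dim\overline{(m/\!/G)(X)}.$$
The numbers $d$ and $r$ are the lower and the upper defect of [Lo1]. One always has $d\le r$. Equality holds if $X$ is *generically symplectic*, i.e., if the Poisson structure is non-degenerate on a dense open set. In that case $c:=\frac12\dim X-r-s$ is the *symplectic complexity* of $X$. We prove the following.

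- Every fiber of $m/\!/G$ has codimension at least $d$. In particular, the invariant moment map of every generically symplectic Hamiltonian variety is equidimensional (Theorem 4.1).

- More precisely, for every Hamiltonian $G$-variety $X$ and every $\xi\in\mathfrak g^*$,
$$\dim m^{-1}(\xi)\le\dim X-d-s-\tfrac12\dim G\xi \tag{1.1}$$
(Theorem 6.1). If $X$ is generically symplectic, the right hand side is $\frac12(\dim X-\dim G\xi)+c$. If $d=r$, equality is attained over every point of the image of $m/\!/G$.

- Let $X$ be normal, conical and generically symplectic, and let $R$ be the integral closure of $m^*\mathbb C[\mathfrak g^*]^G$ in $\mathbb C(X)$. Then $R=\mathbb C[\mathfrak a]^{W_X}$ for a subspace $\mathfrak a\subseteq\mathfrak t^*$ and a finite group $W_X$. If the smooth locus of $X$ is simply connected, then $W_X$ is a reflection group. If moreover $X$ is Cohen–Macaulay, then $X\to\mathfrak a/W_X$ is faithfully flat (Theorems 7.1 and 7.2).

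- If $X=V$ is a symplectic representation, then *every* fiber of $V/\!/G\to\mathfrak a/W_V$ is Poisson birational to $\mathbb C^{2c}$ with its standard symplectic structure (Theorem 8.3). In [Kn3] this is shown for the generic fiber.

Equidimensionality was proved by Knop for cotangent bundles [Kn1] and for representations [Kn3], and by Losev for smooth affine symplectic varieties [Lo2, Thm. 1.1]. For arbitrary affine $X$ with $d=r$, Losev showed that the induced map $X/\!/G\to\mathfrak t^*/W$ is equidimensional, and he left open whether $m/\!/G$ is [Lo1, §1.2]. Theorem 4.1 answers this question.

For smooth affine symplectic $X$, inequality (1.1) is a conjecture of Losev [Lo2, Conj. 6.4]. For cotangent bundles it follows from Vinberg's theorem on the modality of Borel subgroups [Vi]. It was recently established within the Hamiltonian birational class of $T^*G$ [Af, Thm. 1.10]. The case of hyperspherical varieties, where $c=0$, is the subject of [FGT, Conj. 1.1.1(a)]. The formula $R=\mathbb C[\mathfrak a]^{W_X}$ is due to Losev when $X$ is affine [Lo1, Thm. 1.2.7].

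The proofs in [Kn3] and [Lo2] use local structure theorems for the action. We use instead a valuation centered on a component of a fiber, together with its lattice of logarithmic forms. The Poisson bracket is integral on a sublattice whose corank is the codimension of the component. On the other hand, the flows of the invariants and the degeneration of the coadjoint orbits force the bracket to have poles. Comparing these two facts gives (1.1).

**Notation:** 1. Varieties are defined over $\mathbb C$. We fix a Borel subgroup $B\subseteq G$ and a maximal torus $T\subseteq B$. The Weyl group is $W$, and $\mathfrak u$ is the Lie algebra of the unipotent radical of $B$.

2. We identify $\mathfrak g^*$ with $\mathfrak g$, and $\mathfrak t^*$ with $\mathfrak t$, by the trace form $\langle\ ,\ \rangle$ of a faithful representation. We often use that each fiber of $\mathfrak g\to\mathfrak t/W$ consists of finitely many orbits.

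3. We put $K:=\mathbb C(X)$ and $R_0:=m^*\mathbb C[\mathfrak g]^G$. Numbered statements of [Kn3], [Lo1] and [Lo2] refer to the arXiv versions.

## 2. The moment map

For $\xi\in\mathfrak g$ let $m_\xi:=\langle m,\xi\rangle$. By definition, $G$ preserves the bracket, $m$ is equivariant, and $\{m_\xi,\cdot\}$ is the action of $\xi$ on functions. Hence $\{m_\xi,m_\eta\}=m_{[\xi,\eta]}$, and $R_0$ commutes with all $m_\xi$.

Let $E$ be a finite extension of $K$. The bracket extends uniquely to $E$. It is given by an alternating $E$-bilinear form $\Pi$ on $\Omega_{E/\mathbb C}$. Each $\alpha\in\Omega_{E/\mathbb C}$ defines a derivation $H_\alpha:f\mapsto\Pi(\alpha,df)$.

Let $\mu\in\mathfrak g(K)$ be the value of $m$ at the generic point. Let $\mathcal L\subseteq\Omega_{E/\mathbb C}$ be the span of the $dm_\xi$, and let $\mathcal I\subseteq\mathcal L$ be the span of $dR_0$. The elements of $\mathcal L$ are the forms $\langle\xi,d\mu\rangle$ with $\xi\in\mathfrak g(E)$, and
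$$\Pi(\langle\xi,d\mu\rangle,\langle\eta,d\mu\rangle)=\langle\mu,[\xi,\eta]\rangle. \tag{2.1}$$

**2.1. Lemma.** *We have $\dim\mathcal I=r$ and $\dim\mathcal L=r+2s$. The radical of $\Pi|_{\mathcal L}$ is $\mathcal I$, and $\dim H(\mathcal I)=d$. In particular $d\le r$, with equality if $X$ is generically symplectic.*

*Proof:* The first equality is clear. The fibers of $\overline{m(X)}\to\mathfrak t/W$ contain finitely many orbits, so $\dim\mathcal L=\dim\overline{m(X)}=r+2s$. By (2.1), $\Pi|_{\mathcal L}$ has rank $2s$. Its radical contains $\mathcal I$ and is therefore equal to it. The space $H(\mathcal L)$ is spanned by the vector fields coming from $\mathfrak g$, so it has dimension $d+2s$. The kernel of $H|_{\mathcal L}$ lies in the radical $\mathcal I$, whence $\dim H(\mathcal I)=d$. If $X$ is generically symplectic, then $H$ is injective. ∎

Let $\tilde X$ be an irreducible component of $X\times_{\mathfrak t/W}\mathfrak t$ which dominates $X$. Let $\lambda:\tilde X\to\mathfrak t$ be the projection, and put $\tilde K:=\mathbb C(\tilde X)$ and $\mathfrak a:=\overline{\lambda(\tilde X)}$. The components of $\lambda$ generate a torus action on an open subset of $\tilde X$. This idea goes back to Guillemin–Sternberg [GS] and, in the algebraic setting, to Knop [Kn2]; see also [Lo1]. We need it in the following form.

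**2.2. Proposition.** *There are $\zeta_1,\dots,\zeta_d\in\mathfrak t$ and $x_1,\dots,x_d\in\tilde K^\times$ such that the functions $\lambda_i:=\langle\lambda,\zeta_i\rangle$ satisfy*
$$\{\lambda_i,x_j\}=\delta_{ij}x_j. \tag{2.2}$$
*If $d=r$, then $\mathfrak a$ is a translate of a rational subspace of $\mathfrak t$, and $\lambda_1,\dots,\lambda_d$ are affine coordinates on it.*

*Proof:* Replace $\tilde X$ by a dense open $G$-stable subset which is smooth, étale over $X$, and on which the centralizer of $\lambda(x)$ is a fixed Levi subgroup $L$. Let $C$ be the connected center of $L$. Then $\lambda$ takes values in $\mathfrak c$.

Let $(\mathfrak t/W_L)_{\rm reg}$ be the locus where $\mathfrak t/W_L\to\mathfrak t/W$ is étale, and let $\mathfrak l_{\rm reg}$ be its preimage in $\mathfrak l$. There is a standard isomorphism
$$G\times^L\mathfrak l_{\rm reg}\cong\mathfrak g\times_{\mathfrak t/W}(\mathfrak t/W_L)_{\rm reg}$$
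[Kn3, Lemmas 3.9, 3.10]. The pair $(m,\lambda)$ maps $\tilde X$ equivariantly to this variety, and hence to $G/L$. Thus $\tilde X=G\times^L\Sigma$, where $\Sigma$ is the fiber over the base point. For $\sigma\in\Sigma$, the element $m(\sigma)-\lambda(\sigma)$ of $\mathfrak l$ is nilpotent and therefore orthogonal to $\mathfrak c$.

Let $C$ act on $\tilde X$ by $t\cdot[g,\sigma]=[g,t\sigma]$. This action commutes with $G$. For $\zeta\in\mathfrak c$, the functions $\lambda_\zeta:=\langle\lambda,\zeta\rangle$ and $m_\zeta$ agree on $\Sigma$. At $\sigma\in\Sigma$ both differentials vanish on $\mathfrak g\sigma$, because $\lambda_\zeta$ is invariant and $[m(\sigma),\zeta]=0$. So $d\lambda_\zeta=dm_\zeta$ at all points of $\Sigma$. It follows that $\{\lambda_\zeta,\cdot\}$ agrees along $\Sigma$ with the vector field of $\zeta$ for the $C$-action. Both fields are $G$-invariant, so they agree everywhere.

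Let $C_0$ be the kernel of the $C$-action. The $d\lambda_\zeta$ span $\mathcal I$, so $\dim C/C_0=d$ by Lemma 2.1. If a torus acts faithfully on an irreducible variety, then each of its characters is the weight of a rational eigenfunction. Choose eigenfunctions $x_j$ for a basis of the characters of $C/C_0$, and choose $\zeta_i\in\mathfrak c$ dual to this basis. This gives (2.2).

If $d=r$, then $H$ is injective on $\mathcal I$, so $\lambda_\zeta$ is constant for $\zeta\in\mathfrak c_0$. Thus $\mathfrak a$ lies in a translate of $\mathfrak c\cap\mathfrak c_0^\perp$. Both have dimension $d$. ∎

## 3. Logarithmic forms

Let $Z\subset X$ be a closed irreducible subvariety of codimension $k\ge1$. Choose a system of parameters $t_1,\dots,t_k$ of the local ring $\mathcal O_{X,Z}$. Choose also $y_1,\dots,y_l\in\mathcal O_{X,Z}$ lifting a transcendence basis of $\mathbb C(Z)$. The next lemma replaces local coordinates. It holds however singular $X$ is along $Z$.

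**3.1. Lemma.** *Every finite extension $E$ of $K$ has a discrete valuation ring $(\mathfrak o,\mathfrak m)$ dominating $\mathcal O_{X,Z}$ such that*
$$\Lambda:=\sum_{f\in E^\times}\mathfrak o\,\frac{df}f\subseteq\Omega_{E/\mathbb C}$$
*is a free $\mathfrak o$-module with basis $dt_1/t_1,\dots,dt_k/t_k,dy_1,\dots,dy_l$. If $k=1$, every valuation ring of $E$ dominating $\mathcal O_{X,Z}$ has this property.*

*Proof:* A system of parameters is analytically independent [Ma, Thm. 14.5]. Hence the maximal ideal of $\mathcal O_{X,Z}$ generates a prime ideal of $\mathcal O_{X,Z}[t_2/t_1,\dots,t_k/t_1]$, and the quotient is a polynomial ring over $\mathbb C(Z)$ in $k-1$ variables. Let $\mathfrak o$ be any valuation ring of $E$ dominating the localization at this prime.

Write $u=(t_2/t_1,\dots,t_k/t_1,y_1,\dots,y_l)$. The residues of the $u_i$ are algebraically independent over $\mathbb C$, and $0\ne t_1\in\mathfrak m$. So $t_1,u$ are algebraically independent, and $E$ is finite over $\mathbb C(t_1,u)$. The ring $\mathfrak o$ extends the discrete valuation ring $\mathbb C[t_1,u]_{(t_1)}$. It is therefore the local ring of a divisor on a smooth model of $E$, with residue field finite over $\mathbb C(u)$.

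Let $z$ be a uniformizer. Then $\Omega_{\mathfrak o/\mathbb C}$ is free on $dz$ and the $du_i$. Hence $\Lambda$ is free on $dz/z$ and the $du_i$. Write $t_1=\varepsilon z^e$ with $\varepsilon$ a unit and $e>0$. The coefficient of $dz/z$ in $dt_1/t_1$ is congruent to $e$ modulo $\mathfrak m$, so we may replace $dz/z$ by $dt_1/t_1$. Finally, $d(t_i/t_1)$ is a unit multiple of $dt_i/t_i-dt_1/t_1$. ∎

**Definition:** A derivation $D$ of $E$ is *logarithmic* if $Df/f\in\mathfrak o$ for all $f\in E^\times$.

The logarithmic derivations form the lattice dual to $\Lambda$. They preserve $\mathfrak o$ and $\mathfrak m$, so they act on the residue field. By Lemma 3.1,
$$D\text{ is logarithmic}\iff Dt_i/t_i\in\mathfrak o\text{ and }Dy_j\in\mathfrak o\text{ for all }i,j. \tag{3.1}$$

## 4. Equidimensionality

**4.1. Theorem.** *Let $X$ be a Hamiltonian $G$-variety. Then every irreducible component of every fiber of $m/\!/G$ has codimension at least $d$. If $d=r$, for example if $X$ is generically symplectic, all these components have codimension $r$.*

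*Proof:* The codimension is at most $r$ by the theorem on fiber dimensions. So it suffices to prove the first assertion.

Let $Z$ be a component of the fiber over a maximal ideal $I\subset R_0$, and let $k$ be its codimension. If $k=0$, then $r=0$ and so $d=0$. Assume $k\ge1$. The vector space $I$ lies in no non-maximal prime of $\mathcal O_{X,Z}$, and hence in no finite union of such primes. So there is a system of parameters $t_1,\dots,t_k$ contained in $I$. Apply Lemma 3.1 with $E=\tilde K$.

The $\lambda_i$ are integral over $R_0$. Therefore they lie in $\mathfrak o$, and their residues lie in $R_0/I=\mathbb C$. After subtracting constants we may assume $\lambda_i\in\mathfrak m$. Then
$$d\lambda_i=\lambda_i\,\frac{d\lambda_i}{\lambda_i}\in\mathfrak m\Lambda. \tag{4.1}$$
Since $R_0$ is Poisson commutative, we also have $\{\lambda_i,t_j\}=0$.

Suppose $k<d$. The forms $d\lambda_1,\dots,d\lambda_d$ are linearly independent by (2.2), and the span of the $dy_j$ has codimension $k$. So there is a non-zero form
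$$\alpha=\sum_ia_i\,d\lambda_i=\sum_jb_j\,dy_j,\qquad a_i,b_j\in E.$$
Scale it so that all $b_j$ lie in $\mathfrak o$ and one of them is a unit. Then $\alpha\notin\mathfrak m\Lambda$.

The first expression for $\alpha$ shows $H_\alpha t_j=0$. The second shows $H_\alpha y_j\in\mathfrak o$, because $\{y_i,y_j\}\in\mathcal O_{X,Z}$. Thus $H_\alpha$ is logarithmic by (3.1). Now (2.2) gives $a_i=H_\alpha x_i/x_i\in\mathfrak o$. By (4.1) we get $\alpha\in\mathfrak m\Lambda$, a contradiction. ∎

**Remarks:** 1. One cannot replace $d$ by $r$. If $G$ is a torus acting trivially and the bracket is zero, then every morphism $X\to\mathfrak g$ is a moment map.

2. Reductivity is needed. Let $q_1,q_2,p_1,p_2$ be Darboux coordinates on $\mathbb C^4$. Then $(q_1^2,q_1q_2)$ is the moment map of a linear action of $\mathbb G_a^2$. It is dominant, but its zero fiber is a hyperplane.

## 5. The Kirillov–Kostant form

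We need the symplectic form of an orbit over a variable ground field. Let $\mathbb C\subseteq F\subseteq E$ be algebraically closed fields of finite transcendence degree. Call $\nu\in\mathfrak g(E)$ *admissible over $F$* if its image in $\mathfrak t/W$ is an $F$-point.

In that case $\nu=\operatorname{Ad}(h)\nu_0$ with $\nu_0\in\mathfrak g(F)$ and $h\in G(E)$, because the fiber over this $F$-point has finitely many orbits. For $F$-derivations $D,D'$ of $E$ we can therefore write $D\nu=[\xi,\nu]$ and $D'\nu=[\xi',\nu]$. Define $\kappa(\nu)\in\Omega^2_{E/F}$ by
$$\kappa(\nu)(D,D'):=\langle\nu,[\xi,\xi']\rangle. \tag{5.1}$$
This value depends only on $D\nu$ and $D'\nu$.

The following facts are well known. Part *iii)* is the isotropy statement contained in [CG, Thm. 3.3.7].

**5.1. Lemma.** *Let $\nu$ be admissible over $F$.*

*i) The rank of $\kappa(\nu)$ is at most the dimension of the orbit of $\nu$.*

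*ii) For $g\in G(E)$ we have $\kappa(\operatorname{Ad}(g)\nu)=\kappa(\nu)-d\langle\nu,g^{-1}dg\rangle$.*

*iii) If $\nu\in\mathfrak b(E)$, then $\kappa(\nu)=0$.*

*Proof:* Part *i)* holds because $D\nu\in[\mathfrak g(E),\nu]$. The Maurer–Cartan equation gives $\kappa(\nu)=-d\langle\nu_0,h^{-1}dh\rangle$. Replacing $h$ by $gh$ yields *ii)*.

For *iii)*, let $\nu\in\mathfrak b(E)$ and $\beta\in B(E)$ have the images $\nu_{\mathfrak t}\in\mathfrak t(E)$ and $t\in T(E)$. Admissibility implies $\nu_{\mathfrak t}\in\mathfrak t(F)$. So the form $\langle\nu,\beta^{-1}d\beta\rangle=\langle\nu_{\mathfrak t},t^{-1}dt\rangle$ is closed. By *ii)*, $\kappa$ is $B(E)$-invariant on the admissible elements of $\mathfrak b(E)$. It is also $G(\mathbb C)$-invariant.

Now choose $\nu_0\in\mathfrak b(F)$ and write $h=\beta_1w\beta_2$ with $\beta_i\in B(E)$ and $w\in G(\mathbb C)$, by the Bruhat decomposition. The elements
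$$\nu_0,\qquad\operatorname{Ad}(\beta_2)\nu_0,\qquad\operatorname{Ad}(w\beta_2)\nu_0=\operatorname{Ad}(\beta_1^{-1})\nu,\qquad\nu$$
all lie in $\mathfrak b(E)$. Hence $\kappa(\nu)=\kappa(\nu_0)=0$. ∎

## 6. The fibers of the moment map

**6.1. Theorem.** *Let $X$ be a Hamiltonian $G$-variety and $O\subseteq\mathfrak g$ an orbit. Then every irreducible component of $m^{-1}(O)$ has codimension at least $d+s-\frac12\dim O$. Equivalently, (1.1) holds for all $\xi$.*

*Proof:* The two assertions are equivalent since $m^{-1}(O)\to O$ is equivariant. Let $Z$ be the closure of a component of $m^{-1}(O)$, and let $k$ be its codimension. If $k=0$, then $d=0$ and $2s=\dim O$. So assume $k\ge1$.

*Choice of a valuation.* Let $I\subset R_0$ be the maximal ideal vanishing on $Z$. By Theorem 4.1, it generates an ideal of height at least $d$ in $\mathcal O_{X,Z}$. So we can choose the parameters $t_1,\dots,t_k$ such that $t_1,\dots,t_d\in I$. Choose a finite extension $E$ of $K$ such that $\mu$ lies in a Borel subalgebra defined over $E$. Then take $\mathfrak o$ and $\Lambda$ as in Lemma 3.1. We have $\mu\in\mathfrak g(\mathfrak o)$, and its residue $\bar\mu$ is a point of $O$.

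*The bracket.* For a subspace $\mathcal S\subseteq\Omega_{E/\mathbb C}$, let $\overline{\mathcal S}$ be the image of $\mathcal S\cap\Lambda$ in $\Lambda/\mathfrak m\Lambda$. It has the same dimension as $\mathcal S$. Let $\mathcal Y$ be the span of the $dy_j$, and put $\mathcal L_0:=\mathcal L\cap\mathcal Y$. Then $\dim\mathcal L_0\ge r+2s-k$.

The space $\overline{\mathcal I}$ contains the classes of $dt_1/t_1,\dots,dt_d/t_d$. These are linearly independent modulo $\overline{\mathcal Y}\supseteq\overline{\mathcal L_0}$. Hence
$$n:=\dim\big((\overline{\mathcal L_0}+\overline{\mathcal I})/\overline{\mathcal I}\big)\ge(r+2s-k)+d-r=2s-(k-d). \tag{6.1}$$

Choose $\alpha_1,\dots,\alpha_{2s}\in\mathcal L\cap\Lambda$ inducing a basis of $\overline{\mathcal L}/\overline{\mathcal I}$, such that $\alpha_1,\dots,\alpha_n\in\mathcal L_0$. The alternating matrix $P:=(\Pi(\alpha_i,\alpha_j))$ is invertible over $E$ by Lemma 2.1. Its upper left $n\times n$ block has entries in $\mathfrak o$, because $\{y_i,y_j\}\in\mathfrak o$. Thus
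$$P=P_0+P_1,\qquad P_0\text{ has entries in }\mathfrak o,\qquad\operatorname{rk}P_1\le2(2s-n). \tag{6.2}$$

*The inverse of $P$.* Since $G/B$ is complete and $G\to G/B$ is locally trivial, we can write $\mu=\operatorname{Ad}(g)\nu$ with $g\in G(\mathfrak o)$ and $\nu\in\mathfrak b(\mathfrak o)$. Put
$$\varpi:=-d\langle\nu,g^{-1}dg\rangle\in\Omega^2_{\mathfrak o/\mathbb C}.$$
We apply Lemma 5.1 twice, passing to algebraic closures each time.

- Relative to the algebraic closure of the fraction field of $R_0$, the form $\varpi$ equals $\kappa(\mu)$.
- On the residue field, relative to $\mathbb C$, it induces $\kappa(\bar\mu)$. This form has rank at most $\dim O$.

The $\alpha_i$, together with a basis of $\mathcal I\cap\Lambda$, are part of a basis of $\Lambda$. So there are logarithmic derivations $D_1,\dots,D_{2s}$ which annihilate $\mathcal I$ and satisfy $\alpha_i(D_j)=\delta_{ij}$. The matrix $Q:=(\varpi(D_i,D_j))$ has entries in $\mathfrak o$. Its reduction $\overline Q$ consists of values of $\kappa(\bar\mu)$, so
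$$\operatorname{rk}\overline Q\le\dim O. \tag{6.3}$$

Write $\alpha_i=\langle\xi_i,d\mu\rangle$. The derivation $H_{\alpha_i}$ annihilates $R_0$, and $H_{\alpha_i}\mu=[-\xi_i,\mu]$ by (2.1). Hence (5.1) gives $\varpi(H_{\alpha_i},H_{\alpha_j})=P_{ij}$. On the other hand, $H_{\alpha_i}$ and $\sum_jP_{ij}D_j$ agree on $\mathcal L$, so they have the same effect on $\mu$. It follows that $PQP^t=P$. Since $P$ is invertible and alternating, this means $QP=-1$.

*Conclusion.* By (6.2) we have $-1=QP_0+QP_1$. So $QP_1$ has entries in $\mathfrak o$, and its reduction has rank at most $2(2s-n)$. Reducing modulo $\mathfrak m$ and using (6.1) and (6.3), we obtain
$$2s\le\dim O+2(2s-n)\le\dim O+2(k-d).\qquad∎$$

**6.2. Corollary.** *i) For every $a\in\mathfrak t$ we have $\dim m^{-1}(a+\mathfrak u)\le\dim X-d-s$. If $X$ is generically symplectic, this bound is $\frac12\dim X+c$.*

*ii) Let $d=r$. Then the generic point of every component of a fiber of $m/\!/G$ is mapped to an orbit of dimension $2s$. For $\xi$ in this orbit, (1.1) is an equality.*

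*Proof:* *i)* The set $a+\mathfrak u$ meets finitely many orbits $O$. By Lemma 5.1 *iii)*, each $O\cap\mathfrak b$ is isotropic, so it has dimension at most $\frac12\dim O$. Now apply (1.1).

*ii)* The component is $G$-stable and has codimension $d$. Its generic point is mapped to one of the finitely many orbits $O$ in a fiber of $\mathfrak g\to\mathfrak t/W$. Theorem 6.1 gives $\dim O\ge2s$, and $2s$ is the largest orbit dimension in $m(X)$. So $\dim O=2s$, and the fibers of $m$ over $O$ have dimension at least $\dim X-d-2s$. ∎

**Remark:** For $X=T^*(G/B)$, inequality (1.1) is the classical bound for the dimension of Springer fibers. In that case it is an equality for every nilpotent $\xi$.

## 7. The little Weyl group

We call $X$ *conical* if $m(X)$ contains a nilpotent element and there is a $\mathbb C^\times$-action on $X$, commuting with $G$, for which $m$ is homogeneous of positive degree. Cotangent bundles and symplectic representations are examples.

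Let $R$ be the integral closure of $R_0$ in $K$. If $X$ is normal, then $R\subseteq\mathbb C[X]^G$, and we get a morphism $\psi:X\to\operatorname{Spec}R$.

**7.1. Theorem.** *Let $X$ be normal and conical with $d=r$. Then $\psi$ is surjective, open and equidimensional. Moreover, $\mathfrak a$ is a linear subspace of $\mathfrak t$, and $R=\mathbb C[\mathfrak a]^{W_X}$ for a subgroup $W_X$ of $\Gamma:=N_W(\mathfrak a)/C_W(\mathfrak a)$.*

*Proof:* The ring $R$ is finite over $R_0$, so $\psi$ is equidimensional by Theorem 4.1. Since $R$ is normal, $\psi$ is open by Chevalley's criterion [EGA, 14.4.4]. The domain $R$ is graded and finite over the positively graded algebra $R_0$, so $\operatorname{Spec}R$ is a cone. Its vertex is the only point over $0\in\mathfrak t/W$. Thus $\psi(X)$ is open, $\mathbb C^\times$-stable and contains the vertex. Hence $\psi$ is surjective.

The preimage in $\mathfrak t$ of $\overline{(m/\!/G)(X)}$ is $\bigcup_ww\mathfrak a$. It is stable under scaling, so the affine subspace $\mathfrak a$ is linear.

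Let $F_0\subseteq F$ be the fraction fields of $R_0\subseteq R$. An element of $W$ which maps a generic point of $\mathfrak a$ into $\mathfrak a$ normalizes $\mathfrak a$. Therefore $F_0=\mathbb C(\mathfrak a)^\Gamma$. Put $\tilde F:=F\cdot\mathbb C(\mathfrak a)\subseteq\tilde K$. Since $F$ is algebraically closed in $K$, the Galois extensions $\tilde F/F$ and $\tilde K/K$ have the same group. Let $Y$ be the normalization of $\mathfrak a$ in $\tilde F$. We claim that $Y\to\mathfrak a$ is unramified along every prime divisor $Y_1\subset Y$.

As $\psi$ is surjective and equidimensional, some prime divisor $Z\subset X$ dominates the image of $Y_1$ in $\operatorname{Spec}R$. Using the Galois group, we find an extension $v$ of $\operatorname{ord}_Z$ to $\tilde K$ whose center on $Y$ is $Y_1$. Let $\varphi\in\mathbb C[\mathfrak a]$ be the irreducible polynomial defining the image of $Y_1$.

Apply Lemma 3.1 with $k=1$ and a uniformizer $t_1$ of $\mathcal O_{X,Z}$. The basis given there shows $t_1\Pi(\Lambda,\Lambda)\subseteq\mathfrak o$. By (2.2),
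$$\Pi\Big(\frac{d\varphi}\varphi,\frac{dx_j}{x_j}\Big)=\frac1\varphi\,\frac{\partial\varphi}{\partial\lambda_j}.$$
Some partial derivative of $\varphi$ is not divisible by $\varphi$. Hence $v(\varphi)\le1$.

Write $v(F_0^\times)=e\mathbb Z$, where $e$ is a positive integer, and let $n$ be the ramification index of $v$ in $\mathbb C(\mathfrak a)/F_0$. The inertia group in $\Gamma$ fixes a hypersurface pointwise and preserves the rational structure of $\mathfrak a$. So $n\le2$. From $e=n\,v(\varphi)\le n\le2$ we get $e\mid n$. The ramification index of $F/F_0$ divides $e$, and therefore divides $n$. By Abhyankar's lemma, the compositum $\tilde F$ is unramified over $\mathbb C(\mathfrak a)$ at $v$. This proves the claim.

By purity of the branch locus, $Y\to\mathfrak a$ is finite and étale, hence an isomorphism. Thus $\mathbb C(\mathfrak a)^\Gamma\subseteq F\subseteq\mathbb C(\mathfrak a)$. Galois theory gives $F=\mathbb C(\mathfrak a)^{W_X}$, and then $R=F\cap\mathbb C[\mathfrak a]=\mathbb C[\mathfrak a]^{W_X}$. ∎

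The next step is Panyushev's argument [Pa], as it is used in [Kn3, §6].

**7.2. Theorem.** *Let $X$ be as in Theorem 7.1, and let $W'\subseteq W_X$ be the subgroup generated by reflections. Then $W_X/W'$ is a quotient of the fundamental group of the smooth locus $X_{\rm reg}$. If $X_{\rm reg}$ is simply connected, then:*

*i) $R$ is a polynomial ring.*

*ii) If $X$ is Cohen–Macaulay, then $\psi$ is faithfully flat.*

*iii) If in addition $X$ is affine and $\mathbb C[X]$ is non-negatively graded, then $\mathbb C[X]$ and $\mathbb C[X]^G$ are free $R$-modules.*

*Proof:* The morphism $\mathfrak a/W'\to\mathfrak a/W_X$ is étale outside a closed subset of codimension at least $2$. By equidimensionality, the preimage of this subset in $X$ also has codimension at least $2$. Since $F$ is algebraically closed in $K$, the extension $K\cdot\mathbb C(\mathfrak a)^{W'}$ of $K$ is Galois with group $W_X/W'$. By purity, the normalization of $X_{\rm reg}$ in this field is a connected étale covering. This proves the first assertion.

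Now *i)* is the Shephard–Todd–Chevalley theorem. Part *ii)* holds because a dominant equidimensional morphism from a Cohen–Macaulay variety to a smooth variety is flat [EGA, 15.4.2]. For *iii)*, note that $\mathbb C[X]^G$ is a graded direct summand of $\mathbb C[X]$, and that a flat non-negatively graded $R$-module is free. ∎

**Remarks:** 1. Symplectic singularities are Cohen–Macaulay [Be, Prop. 1.3]. So all parts of the theorem apply to conical symplectic singularities with homogeneous moment map and simply connected smooth locus.

2. The condition on $X_{\rm reg}$ cannot be dropped. Let $SL_2\times SL_2$ act on $V=(\mathbb C^2\oplus\mathbb C^2)^2$, where each $\mathbb C^2$ has its usual symplectic form. Then $R=\mathbb C[\delta_1,\delta_2]$ with $\delta_i=\det(u_i,v_i)$. Let $X$ be the quotient of $V$ by the involution $(u_1,v_1,u_2,v_2)\mapsto(u_1,-v_1,u_2,-v_2)$. For $X$ one gets $R=\mathbb C[\delta_1^2,\delta_1\delta_2,\delta_2^2]$.

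## 8. Symplectic reductions

Now let $X=V$ be a symplectic representation with form $\omega$, so that $m_\xi(v)=\frac12\omega(\xi v,v)$. Let $\pi:V\to V/\!/G$ be the quotient map. As in [Kn3], the fibers of $V/\!/G\to\mathfrak a/W_V$ are called the *symplectic reductions* of $V$. They form a flat family of dimension $2c$ [Kn3, Cor. 6.4]. Losev proved that all of them are irreducible and normal as schemes [Lo2, Thm. 1.4 and §5].

We show that Knop's parametrization of the generic reduction extends to all reductions, and that it never collapses. The second point rests on the following lemma.

**8.1. Lemma.** *Let $Y$ be smooth and irreducible, and let $f:Y\to V$ be a morphism with $m(f(Y))\subseteq a+\mathfrak u$ for some $a\in\mathfrak t$. Then the generic rank of $f^*\omega$ is at most $\dim\overline{\pi(f(Y))}$.*

*Proof:* Let $E$ be the algebraic closure of $\mathbb C(Y)$. For $v\in V(E)$ let $v^*\omega$ be the form $(D,D')\mapsto\omega(Dv,D'v)$. It is the differential of $\frac12\omega(v,dv)$. If $m(v)$ is admissible over $\mathbb C$, put
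$$\Theta(v):=v^*\omega-\kappa(m(v))\in\Omega^2_{E/\mathbb C}.$$
For $g\in G(E)$ we have $\omega(gv,d(gv))=\omega(v,dv)-2\langle m(v),g^{-1}dg\rangle$. With Lemma 5.1 *ii)* this gives $\Theta(gv)=\Theta(v)$.

We claim that $\Theta$ takes the same value on the closed orbit in the closure of $G(E)v$. By the Hilbert–Mumford criterion [Bi, Thm. 4.2], we may assume after conjugation that $v=v_0+v_+$. Here the orbit of $v_0$ is closed, and for some dominant cocharacter of $T$ the vector $v_0$ has weight zero and $v_+$ has positive weights.

Let $L$ be the centralizer of this cocharacter. Then $m(v_0)\in\mathfrak l(E)$, and $m(v)-m(v_0)$ has positive weights. After conjugation by $L(E)$, both $m(v_0)$ and $m(v)$ lie in $\mathfrak b(E)$. For weight reasons $v^*\omega=v_0^*\omega$. So $\Theta(v)=\Theta(v_0)$ by Lemma 5.1 *iii)*, proving the claim.

Now regard $f$ as a point of $V(E)$. Let $E_0\subseteq E$ be the algebraic closure of the function field of $\overline{\pi(f(Y))}$. The closed orbit over the $E_0$-point $\pi(f)$ contains a point $v_1\in V(E_0)$. Hence $f^*\omega=\Theta(f)=\Theta(v_1)$ comes from $\Omega^2_{E_0/\mathbb C}$. Its rank is therefore at most the transcendence degree of $E_0$. ∎

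**8.2. Lemma.** *There are a dense open subset $U\subseteq\mathbb C^{2c}$ and a morphism $\sigma:\mathfrak a\times U\to V$ with the following properties.*

*i) $m(\sigma(a,u))\in a+\mathfrak u$, and $\sigma(a,\cdot)^*\omega$ is the standard form on $U$ for every $a\in\mathfrak a$.*

*ii) The induced morphism $\Phi:\mathfrak a\times U\to\mathfrak a\times_{\mathfrak a/W_V}V/\!/G$ is birational and Poisson, where $\mathfrak a$ has the zero bracket.*

*Proof:* We recall the construction of [Kn3, §§3, 4]. It yields a chain
$$(V,G)=(V_0,G_0)\supset(V_1,G_1)\supset\dots\supset(V_n,G_n)$$
of symplectic representations of Levi subgroups. Write $V_j=V_j'\oplus V_j''$, where $V_j'$ is the sum of the one-dimensional $G_j$-submodules and $V_j''$ is its orthogonal complement.

Step $j$ uses a highest weight vector $v_j\in V_j''$ and a dual lowest weight vector $v_j^-$. The line $\mathbb Cv_j$ determines a parabolic subgroup of $G_j$ with Levi subgroup $G_{j+1}$. Let $\mathfrak u_j\subseteq\mathfrak u$ be the Lie algebra of its unipotent radical, and let $\mathfrak u_j^-$ be the opposite algebra. Then $V_{j+1}$ is the orthogonal complement of $\mathfrak u_j^-v_j+\mathfrak u_jv_j^-$ in $V_j$, and it contains $v_j$. Put $\ell_j:=\omega(\cdot,v_j)$. By [Kn3, Lemmas 3.3, 3.4] there is a morphism $q_j:\{v\in V_{j+1}\mid\ell_j(v)\ne0\}\to V_j$ with
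$$q_j(v)\in v+\mathfrak u_j^-v_j,\qquad q_j^*\omega=\omega,\qquad m_{V_j}(q_j(v))\in m_{V_{j+1}}(v)+\mathfrak u_j. \tag{8.1}$$

At the end one chooses any Darboux basis of $V_n'$ consisting of eigenvectors. The locus where the first half of the coordinates are non-zero is the cotangent bundle of a torus. It splits as $A\times\mathfrak a\times U$. Here $A$ is the image of $G_n$ in this torus, the moment map is the projection to $\mathfrak a$, and $U$ is open in the standard symplectic space $\mathbb C^{2c}$. Let $\sigma$ be the restriction of $q_0\circ\dots\circ q_{n-1}$ to $\{1\}\times\mathfrak a\times U$.

By [Kn3, Lemma 4.4 and Thm. 7.2], $\sigma$ is defined on a dense open subset and satisfies *ii)* there. By (8.1), it satisfies *i)* wherever it is defined. It remains to choose the basis so that $\sigma$ is defined everywhere.

The algebras $\mathfrak u_j$ and $\mathfrak u_j^-$ map $V_j$ into $V_j''$. Hence $V_j'\oplus\mathbb Cv_j\subseteq V_{j+1}'$. For $i<j$ we conclude that $v_i\in V_j'$. Therefore $\omega(v_i,v_j)=0$ and $\ell_i\circ q_j=\ell_i$. So $v_0,\dots,v_{n-1}$ are linearly independent, pairwise orthogonal eigenvectors in $V_n'$. We can thus choose the Darboux basis so that all $\ell_i$ belong to the first half of the coordinates. Then no $\ell_i$ vanishes on $A\times\mathfrak a\times U$. The relations $\ell_i\circ q_j=\ell_i$ show that $q_{n-1},\dots,q_0$ can be applied in turn. ∎

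**8.3. Theorem.** *Every symplectic reduction of $V$ contains a dense open subset which is isomorphic, as a Poisson variety, to an open subset of $\mathbb C^{2c}$. In particular, all symplectic reductions are rational.*

*Proof:* The target of $\Phi$ is flat over $\mathfrak a$ with normal irreducible fibers. So it is a normal irreducible variety. By Zariski's main theorem, the birational morphism $\Phi$ is an open embedding on the open set where it is quasi-finite.

Fix $a\in\mathfrak a$. By Lemmas 8.1 and 8.2, the image of $\{a\}\times U$ in $V/\!/G$ has dimension $2c=\dim U$. Hence $\Phi$ is quasi-finite at a general point of $\{a\}\times U$. It therefore identifies a non-empty open subset of $U$ with an open subset of the reduction over $a$. This subset is dense, because the reduction is irreducible. The identification is Poisson by Lemma 8.2 *ii)*. ∎
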